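\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Con}{\operatorname{Con}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Congruence lattices of locally finite algebras]{Schmerl's questions on congruence lattices of locally finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Schmerl. If the congruence lattice of a locally
finite algebra is finite and has no two-element homomorphic image, then the
algebra is finite. Combined with the recent negative solution of the finite
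lattice representation problem, this gives a finite lattice that is not the
congruence lattice of any locally finite algebra. In the other direction, every
algebraic lattice with countably many compact elements is shown to be an
interval in the subgroup lattice of a locally finite group of exponent dividing
$60$, which strengthens a theorem of Repnitski\u{\i} and T\r{u}ma. It follows
that a single locally finite variety represents every finite lattice with a new
top adjoined, including lattices that no finite algebra represents.
\end{abstract}
\maketitle

\section{Introduction}

Every algebraic lattice is the congruence lattice of an algebra, by Gr\"atzer
and Schmidt \cite{GS}, and an interval in the subgroup lattice of a group, by
T\r{u}ma \cite{T}. Whether a finite lattice can always be represented by a
finite algebra or a finite group is the finite lattice representation problem.
P\'alfy and Pudl\'ak \cite{PP} showed that its two forms are equivalent, and a
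recent preprint of OpenAI \cite{O} gives a negative solution.

Between the finite and the arbitrary structures lie the \emph{locally finite}
ones, whose finitely generated substructures are finite. Repnitski\u{\i} and
T\r{u}ma \cite{RT} proved that every algebraic lattice with countably many
compact elements is an interval in the subgroup lattice of a locally finite
group. Repnitski\u{\i} \cite{R} embedded every algebraic lattice as a complete
sublattice in the subgroup lattice of a locally finite $p$-group. These results
do not settle the problem for algebras, since an infinite transitive $G$-set is
not a locally finite algebra. Schmerl asked the following, as recorded by
Kearnes \cite[Section 1]{K}.
\begin{enumerate}
\item Is every finite lattice the congruence lattice of a locally finite
algebra?
\item Can one represent by an infinite locally finite algebra some finite
lattice for which no finite representation is available?
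\end{enumerate}
Kearnes left both questions open. He found infinite algebraic lattices that no
locally finite algebra represents, and finite lattices that are represented by
a finite algebra but by no infinite locally finite one.

We show that the answer to (1) is no and the answer to (2) is yes. The first
answer rests on Theorem~\ref{th-finite}: a locally finite algebra is finite if
its congruence lattice is finite and has no two-element homomorphic image.
Finiteness theorems of this kind originate with Kearnes, and we claim no
priority for the individual lattices that ours covers. The hypothesis is sharp
(Proposition~\ref{prop-sharp}), and any finite lattice can be made to satisfy
it by adding three elements.

The second answer holds even inside a locally finite variety. For this we need
the groups of \cite{RT} to be locally finite in a uniform way, which that
theorem does not provide. Theorem~\ref{th-group} obtains all the same lattices
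from extensions of a Boolean power of the alternating group $A_5$ by an
elementary abelian $2$-group. Its proof does not use \cite{RT}.

The one result that we take from \cite{O} is the following.
\begin{equation}
\label{eq: flrp}
\text{Some finite lattice is not the congruence lattice of a finite algebra.}
\end{equation}
It is stated there for finite signatures. This is no restriction, as a finite
algebra has a reduct of finite signature with the same congruences. We use
(\ref{eq: flrp}) only in Corollaries~\ref{cor-no}, \ref{cor-yes}
and~\ref{cor-closure}. Without it, we prove that question (1) is equivalent to
the finite lattice representation problem.

The paper is organized as follows. In section~2 we show that a locally finite
algebra with a minimal abelian congruence of finite index is finite. In
section~3 this is turned into a condition on the congruence lattice, and
question (1) is answered. Section~4 contains a coding lemma for finite sets
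with a lattice of equivalence relations. In section~5 we iterate the lemma to
obtain a Galois correspondence for groups of exponent dividing $60$. In
section~6 we apply this to question (2).

\section{Minimal abelian congruences of finite index}

Algebras are nonempty and may have any number of finitary operations. If $C$ is
a subalgebra of $A$, a \emph{$C$-polynomial} is an operation on $A$ obtained
from a term by substituting elements of $C$ for some of the variables. It
preserves every subalgebra containing $C$. A polynomial is an $A$-polynomial,
and is unary unless we say otherwise. For congruences $\alpha \leq \beta$ we
call $\beta$ \emph{abelian over} $\alpha$ if
\begin{equation}
\label{eq: tc}
t(\bar u, \bar c) \mathrel{\alpha} t(\bar u, \bar d) \ \Longrightarrow \
t(\bar v, \bar c) \mathrel{\alpha} t(\bar v, \bar d)
\end{equation}
for all terms $t$ and all tuples $\bar u \mathrel{\beta} \bar v$ and
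$\bar c \mathrel{\beta} \bar d$.

Throughout this section $A$ is a locally finite algebra, and $\mu$ is an atom
of $\Con A$ that is abelian over $0$ and has finitely many classes. We adapt
the minimal sets of \cite{PP, HM} and the twin groups of \cite{KK}, with
compactness taking the place of finiteness.

\begin{definition}
Two polynomials are \emph{twins} if they can be written as $t(x, \bar c)$ and
$t(x, \bar d)$ for a term $t$ and tuples $\bar c \mathrel{\mu} \bar d$.
\end{definition}

Every polynomial is its own twin, and composites of twins are twins. If $p$ and
$q$ are twins then $p(x) \mathrel{\mu} q(x)$ for all $x$. For
$u \mathrel{\mu} v$, condition (\ref{eq: tc}) gives
\begin{eqnarray}
p(u) = p(v) & \Longleftrightarrow & q(u) = q(v), \label{eq: twin1} \\
p(u) = q(u) & \Longleftrightarrow & p(v) = q(v). \label{eq: twin2}
\end{eqnarray}
Any pair $(u,v) \in \mu$ with $u \neq v$ generates $\mu$. By Mal'cev's
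description of principal congruences, any two $\mu$-related elements are then
joined by a finite chain of \emph{$(u,v)$-links}, that is, of sets
$\{ p(u), p(v) \}$ with $p$ a polynomial.

Fix a finite subalgebra $B$ that meets every $\mu$-class and contains two
distinct $\mu$-related elements. Let $\Sigma$ be the set of maps $A \to A$ that
agree on each finite subset with some $B$-polynomial. Its members preserve
every finite subalgebra $C \supseteq B$. Thus $\Sigma$ is an inverse limit of
finite monoids, and is a compact monoid under pointwise convergence.

Adjoin the members of $\Sigma$ to $A$ as new operations. On each such $C$,
every new term operation agrees with an old $B$-polynomial. Hence local
finiteness, the congruences and condition (\ref{eq: tc}) are unaffected, and we
may assume that \emph{$\Sigma$ is the set of all $B$-polynomials}. Every
polynomial has a twin in $\Sigma$, since $B$ meets every $\mu$-class.

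\begin{lemma}
\label{lemma-idem}
There is an idempotent $e \in \Sigma$, with image $U$, such that:
\begin{enumerate}
\item any two distinct $\mu$-related elements are separated by a member of
$e\Sigma$;
\item $U \cap B$ contains two distinct $\mu$-related elements;
\item if $p$ is a polynomial and $ep$ separates two $\mu$-related elements of
$U$, then $ep$ permutes $U$; if moreover $p \in \Sigma$, the inverse
permutation is induced by a member of $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cN$ be the set of $s \in \Sigma$ that are nonconstant on some
$\mu$-class. Let $s \in \cN$ and let $u \neq v$ be $\mu$-related. Then $s$
separates some $(u,v)$-link. Passing to a twin and using (\ref{eq: twin1}), we
see that
\begin{equation}
\label{eq: sep}
st(u) \neq st(v) \quad \text{for some } t \in \Sigma.
\end{equation}
Taking $u, v \in B$ shows that $s$ separates two $\mu$-related elements of $B$.
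So membership in $\cN$ depends only on the restriction to $B$, and $\cN$ is
closed. It contains the identity.

By compactness and Zorn's lemma there is $s \in \cN$ for which $s\Sigma$ is
minimal among the sets $r\Sigma$ with $r \in \cN$. By (\ref{eq: sep}) there is
$t \in \Sigma$ with $sts \in \cN$. Minimality gives $s = stsw$ for some
$w \in \Sigma$, so that $s = (st)^{n!} s w^{n!}$ for all $n$. The sequences
$(st)^{n!}$ and $w^{n!}$ converge, the first to an idempotent $e \in s\Sigma$.
Hence $s \in e\Sigma$, which forces $e \in \cN$ and $e\Sigma = s\Sigma$. This
proves (1) and (2).

Let $p$ be as in (3), let $p' \in \Sigma$ be a twin of $p$, and put
$f = ep'e$. By (\ref{eq: twin1}) we have $f \in \cN$, so $fg = e$ for some
$g \in \Sigma$ by minimality. For each finite subalgebra $C \supseteq B$, the
maps $f$ and $eg$ preserve the finite set $U \cap C$, and $f \circ eg$ is the
identity on it. Hence they are mutually inverse permutations of $U$. Taking
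$p' = p$ settles the case $p \in \Sigma$.

In general, $ep$ is injective on each $\mu$-class of $U$ by
(\ref{eq: twin1}). It sends different classes of $U$ into different classes,
because $f$ does. Being injective on $U$ and preserving $U \cap C$ for all
large $C$, it permutes $U$.
\end{proof}

A polynomial that permutes $U$ also permutes the finitely many $\mu$-classes of
$U$. Fix distinct $\mu$-related elements $a, b \in U \cap B$, and let $N$ be
their $\mu$-class in $U$. Let $G$ be the set of permutations of $N$ induced by
polynomials, and let $G_C$ be the set of those induced by $C$-polynomials. Let
$T \subseteq G$ consist of the permutations induced by a polynomial that has a
twin fixing $N$ pointwise.

\begin{lemma}
\label{lemma-twin}
Two members of $T$ that agree at one point are equal. The set $G$ is a group,
and $G = TG_B$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ induce members of $T$, with twins $p_0$ and $q_0$ fixing $N$
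pointwise. The polynomials $pq_0$ and $p_0q$ are twins, and they agree on $N$
with $p$ and $q$ respectively. The first claim now follows from
(\ref{eq: twin2}).

The set $T$ is closed under composition. Each $\tau \in T$ permutes a finite
set $N \cap C$ containing $a$, so a positive power of $\tau$ fixes $a$ and is
the identity. Thus $T$ is a group.

Let $g \in G$ be induced by $p$, and let $p' \in \Sigma$ be a twin of $p$. By
Lemma~\ref{lemma-idem}, $ep'$ permutes $U$ with inverse induced by some
$r \in \Sigma$. Both preserve $N$, since $ep'(a) \mathrel{\mu} g(a)$. The
polynomial $epr$ has the twin $ep'r$, so it induces some $\tau \in T$. Then
$g = \tau \circ (ep')|_N$, and $g^{-1} = r|_N \circ \tau^{-1}$ lies in $G$.
\end{proof}

\begin{lemma}
\label{lemma-U}
The set $U$ is finite.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-twin}, only finitely many $\tau \in T$ carry some point of
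$N \cap B$ into $B$. Choose a finite subalgebra $C \supseteq B$ such that $G_C$
contains them all. Since $G = TG_B$ and $G_B$ preserves $N \cap B$, every
$g \in G$ that carries a point of $N \cap B$ into $B$ lies in $G_C$.

Let $O = \{ h(x) : h \in G_C,\ x \in N \cap B \}$, a subset of $C$. Suppose
$g \in G$ and $g(a) = h(x) \in O$. Then $h^{-1}g$ carries $a$ into $B$. Hence
$g = h(h^{-1}g) \in G_C$, and so $g(b) \in O$. The same holds with $a$ and $b$
interchanged.

Join a given element of $N$ to $a$ by a chain of $(a,b)$-links, and apply $e$.
We obtain a chain in $N$. By Lemma~\ref{lemma-idem}(3), each of its two-element
links is $\{ g(a), g(b) \}$ for some $g \in G$. Therefore $N \subseteq O$, and
$N$ is finite. In the same way, any $\mu$-class of $U$ with more than one
element contains a two-element link $\{ ep(a), ep(b) \}$, and so equals
$ep(N)$.
\end{proof}

\begin{theorem}
\label{th-abelian}
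A locally finite algebra with a minimal abelian congruence of finite index is
finite.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma-idem}(1), the set $A$ embeds in
$A/\mu \times U^{e\Sigma}$. It remains to show that $e\Sigma$ is finite. Let
$D$ be a finite subalgebra containing $B \cup N$. Members of $\Sigma$ preserve
$D$, so it suffices to prove that two maps $f, f' \in e\Sigma$ that agree on
$D$ are equal. Each element of $A$ is joined to an element of $B$ by
$(a,b)$-links. Hence we need only check, for each polynomial $p$, that
\begin{equation}
\label{eq: link}
fp(a) = f'p(a) \ \Longleftrightarrow \ fp(b) = f'p(b).
\end{equation}

Let $p' \in \Sigma$ be a twin of $p$. As $p'(N) \subseteq D$, the maps $fp'$
and $f'p'$ agree on $N$. If they identify $a$ and $b$, then so do $fp$ and
$f'p$ by (\ref{eq: twin1}), and (\ref{eq: link}) is clear. Otherwise $fp$,
$f'p$ and $fp'$ all permute $U$. Let $r \in \Sigma$ induce the inverse of
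$fp'$. The polynomials $rfp$ and $rf'p$ have the twins $rfp'$ and $rf'p'$,
which fix $N$ pointwise, so they induce members of $T$. By
Lemma~\ref{lemma-twin} they agree at $a$ if and only if they agree at $b$.
Since $r$ is injective on $U$, this is (\ref{eq: link}).
\end{proof}

\section{Lattices that force finiteness}

We recall some tame congruence theory. A \emph{$2$-snag} of an algebra is a
pair $(a,b)$ of distinct elements for which some binary polynomial $f$
satisfies $f(a,a) = f(a,b) = f(b,a) = a$ and $f(b,b) = b$. Write
$\alpha \approx \beta$ if the congruences $\alpha$ and $\beta$ contain the same
$2$-snags, and $\alpha \prec \beta$ if $\beta$ covers $\alpha$. We use two
results of Hobby and McKenzie \cite[Theorems 7.2 and 7.7]{HM}.
\begin{enumerate}
\item[(HM1)] If $\delta \prec \nu$ are congruences of a finite algebra and
$\nu$ is not abelian over $\delta$, then $\nu \setminus \delta$ contains a
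$2$-snag.
\item[(HM2)] If $A$ is locally finite, then $\approx$ is a congruence of the
lattice $\Con A$, and the quotient is meet semidistributive. That is,
$x \wedge y = x \wedge z$ implies $x \wedge y = x \wedge (y \vee z)$.
\end{enumerate}

\begin{lemma}
\label{lemma-snag}
Let $\alpha \prec \beta$ be congruences of a locally finite algebra. If
$\alpha \approx \beta$, then $\beta$ is abelian over $\alpha$.
\end{lemma}
\begin{proof}
Suppose (\ref{eq: tc}) fails for tuples lying in a finite subalgebra $C$. Each
pair in $\beta|_C \setminus \alpha$ generates $\beta$ together with $\alpha$,
and only finitely many Mal'cev chains are needed to recover $\beta|_C$ from
these pairs. So there is a finite subalgebra $D \supseteq C$ with this
property: a congruence of $D$ that contains $\alpha|_D$ and a pair of
$\beta|_C \setminus \alpha$ contains all of $\beta|_C$.

Let $\delta \in \Con D$ be maximal subject to
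$\alpha|_D \leq \delta \leq \beta|_D$ and $\delta|_C = \alpha|_C$. Let $\nu$ be
generated by $\delta$ and $\beta|_C$. The choice of $D$ gives
$\delta \prec \nu$, and the failure in $C$ shows that $\nu$ is not abelian over
$\delta$. By (HM1) there is a $2$-snag in
$\nu \setminus \delta \subseteq \beta \setminus \alpha$, contrary to
hypothesis.
\end{proof}

\begin{theorem}
\label{th-finite}
Let $A$ be a locally finite algebra. If $\Con A$ has a finite maximal chain and
no two-element homomorphic image, then $A$ is finite.
\end{theorem}
\begin{proof}
Let $0 = \alpha_0 \prec \cdots \prec \alpha_n = 1$. Suppose that
$\alpha_i \not\approx \alpha_{i+1}$ for some $i$, and take the least such $i$.
The image $\pi$ of $\alpha_{i+1}$ is then an atom of $(\Con A)/{\approx}$. By
(HM2), the elements $x$ with $x \wedge \pi = 0$ form an ideal, whose complement
is the filter above $\pi$. This yields a two-element homomorphic image, a
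contradiction.

By Lemma~\ref{lemma-snag}, each $\alpha_{i+1}$ is therefore abelian over
$\alpha_i$. Now $A/\alpha_n$ is finite, and Theorem~\ref{th-abelian} shows that
$A/\alpha_i$ is finite whenever $A/\alpha_{i+1}$ is.
\end{proof}

\begin{example}
\begin{rm}
Let $K$ be a finite lattice with least element $k$ and greatest element
$1 \neq k$. Form $K^\flat$ by adjoining a new least element $0$ and two
elements $p, q$ comparable only with $0$ and $1$. Then $\{ 0, k, p, q, 1 \}$ is
a copy of the simple lattice $M_3$. A homomorphism onto the two-element lattice
would separate $0$ from $1$, and so be injective on this copy. Hence $K^\flat$
has no two-element homomorphic image.
\end{rm}
\end{example}

\begin{theorem}
\label{th-equiv}
If $K^\flat$ is the congruence lattice of a locally finite algebra, then $K$ is
the congruence lattice of a finite algebra. Consequently question {\rm (1)} is
equivalent to the finite lattice representation problem.
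\end{theorem}
\begin{proof}
The algebra is finite by Theorem~\ref{th-finite}. Its quotient by the
congruence corresponding to $k$ has congruence lattice $K$.
\end{proof}

Together with (\ref{eq: flrp}), this answers the first question.

\begin{cor}
\label{cor-no}
There is a finite lattice that is not the congruence lattice of any locally
finite algebra.
\end{cor}

We next show that Theorem~\ref{th-finite} covers every representable finite
lattice that forces finiteness.

\begin{prop}
\label{prop-sharp}
Let $A$ be a locally finite algebra such that $\Con A$ is finite and has a
two-element homomorphic image. Then $\Con A \cong \Con A'$ for an infinite
locally finite algebra $A'$.
\end{prop}
\begin{proof}
Let $\beta$ and $\gamma$ be the greatest element of the lower fibre and the
least element of the upper fibre of the homomorphism, and choose
$(u,v) \in \gamma \setminus \beta$. A congruence $\theta$ contains $(u,v)$ if
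and only if $\theta \not\leq \beta$.

Let $A' = A \times \{0,1,2,\ldots\}$, with elements $z_i = (a_i, y_i)$. Each
operation $f$ of $A$ acts on $A'$ with value $(f(a_1, \ldots, a_n), 0)$. Add
the operations $z_1 * z_2 = (a_1, y_2)$ and
$$
g(z_1, \ldots, z_4) = \begin{cases} (u, y_3) & \text{if } y_1 = y_2, \\
(v, y_4) & \text{otherwise,} \end{cases}
\qquad
h(z_1, z_2) = \begin{cases} (u, 0) & \text{if } a_1 \mathrel{\beta} a_2, \\
(u, 1) & \text{otherwise.} \end{cases}
$$
For a finite subalgebra $C \ni u, v$ and $n \geq 1$, the set
$C \times \{0, \ldots, n\}$ is a subalgebra. So $A'$ is locally finite.

Because of $*$, every congruence is a product $\theta \times \eta$, where
$\theta \in \Con A$ and $\eta$ is an equivalence relation. If $\eta \neq 0$,
then $g$ forces $\eta = 1$ and $(u,v) \in \theta$. If $(u,v) \in \theta$, then
$h$ forces $\eta \neq 0$. Conversely, $\theta \times 0$ is a congruence for
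$\theta \leq \beta$, and $\theta \times 1$ is one for $\theta \not\leq \beta$.
\end{proof}

\section{A coding lemma for finite spaces over a lattice}

In this section $L$ is an algebraic lattice. The following notion is a finite,
order-reversing form of the valuations used in \cite{RT, R}.

\begin{definition}
An \emph{$L$-space} is a nonempty finite set $X$ with equivalence relations
$\sim_a$, for $a \in L$, such that:
\begin{enumerate}
\item[(S1)] $\sim_1$ is equality, and $\sim_{a \wedge b}$ is the equivalence
relation generated by $\sim_a$ and $\sim_b$;
\item[(S2)] for some finite set $F$ of compact elements, $\sim_a$ depends only
on the set $\{ s \in F : s \leq a \}$.
\end{enumerate}
A \emph{morphism} of $L$-spaces is a map preserving each $\sim_a$.
\end{definition}

We call a $\sim_a$-related pair an \emph{$a$-step}. A finite product of
$L$-spaces, with coordinatewise relations, is an $L$-space.

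Let $P$ be a function on $X$. By (S1), the elements $a$ for which $P$ is
constant on $\sim_a$-classes form a filter. By (S2), this filter contains
$\bigvee \{ s \in F : s \leq a \}$ along with $a$. There are only finitely many
such joins, so the filter has a least element, and it is compact. We call it
the \emph{value} $v(P)$. The value of a subset is that of its characteristic
function.

A function of value $c$ need not separate the $\sim_c$-classes. The next lemma
says that it does so on the words of a suitable code.

\begin{lemma}[Coding lemma]
\label{lemma-code}
Let $P$ be a function of value $c \neq 0$ on an $L$-space $X$. There are an
$L$-space $Y$ and finitely many morphisms $\pi_i : Y \to X$ such that:
\begin{enumerate}
\item for each $a$, every $a$-step of $X$ is the image of an $a$-step of $Y$
under some $\pi_i$;
\item if $P(\pi_i y) = P(\pi_i y')$ for all $i$, then
$\pi_i y \sim_c \pi_i y'$ for all $i$.
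\end{enumerate}
\end{lemma}
\begin{proof}
We use words in which $P$ misses very little of the $\sim_c$-classes of the
letters. The missing information is then stored in the part that $P$ can read,
in the manner of additive secret sharing.

\emph{Cells.} Let $\cM$ be the set of pairs $(x, x')$ in $X$ with
$P(x) \neq P(x')$. If $a \not\geq c$, some member of $\cM$ is an $a$-step. In
particular $\cM$ is nonempty. Let $t$ be a large integer, to be fixed below,
and put $k = t(|X|+1)$ and $n = 2k + |X|$. For $m = (x,x') \in \cM$, let $W_m$
be the set of words of length $n$ in which $x$ and $x'$ occur $k+1$ times each
and every other element of $X$ occurs once. Give $W_m$ the coordinatewise
relations.

Then $W_m$ is an $L$-space. Indeed, two $\sim_{a \wedge b}$-related words
differ by permuting letters within $\sim_{a \wedge b}$-classes. Regard the $n$
letters as distinct tokens, and join two tokens when their letters are related
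by $\sim_a$ or $\sim_b$. Every element of $X$ occurs, so the components of this
graph correspond to the $\sim_{a \wedge b}$-classes. The transpositions along
the edges generate all permutations of each component, and each of them is an
$a$-step or a $b$-step.

A \emph{reset} of a word in $W_m$ is a rearrangement of its letters $x$ and
$x'$ among the positions that they occupy. It is an $a$-step whenever $m$ is.

\emph{Two functions on a cell.} Fix $t$ disjoint blocks of $|X|+1$ positions.
For each block of $w \in W_m$, record the parity of the number of its letters
$z$ with $P(z) = P(x)$. This defines $s(w) \in \F_2^t$, and we identify
$\F_2^t$ with the field $\F$ of order $2^t$. Every block contains a letter $x$
or $x'$, and the blocks occupy only $k$ positions altogether. Hence a reset can
give $s(w)$ any prescribed value.

Let $r(w)$ be the list of positions whose letter is $\sim_c$-related to neither
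$x$ nor $x'$, together with the $\sim_c$-classes of those letters. It takes at
most $(n|X|+1)^{|X|}$ values and is unchanged by resets. Both $s(w)$ and $r(w)$
depend only on the $\sim_c$-classes of the letters. Conversely, $r(w)$ and the
$P$-values of the letters determine these classes, because $P$ is constant on
$\sim_c$-classes and $P(x) \neq P(x')$.

\emph{The code.} A \emph{bank} contains, for every ordered pair
$(m, m') \in \cM^2$, a quadruple of cells: copies $A, A'$ of $W_m$ and copies
$B, B'$ of $W_{m'}$. Let $W$ be the product of all the cells of three banks.
For $w \in W$ put
$$
\sigma(w) = \sum \big( s(w_A) + s(w_B) + s(w_{A'})\, s(w_{B'}) \big) \in \F,
$$
summed over all the quadruples. Let $r(w)$ be the tuple of the lists of all the
cells. The number of cells does not depend on $t$, so the number of values of
$r$ is bounded by a polynomial in $t$. Fix $t$ so large that there is an
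injection $\rho$ from these values into $\F$, and define
$$
Y = \{ w \in W : \sigma(w) = \rho(r(w)) \}.
$$
Give $Y$ the induced relations, and let $\pi_i y$ be the letter of $y$ at
position $i$. Any word can be brought into $Y$ by a reset of any one cell $A$
or $B$. For $a \geq c$, an $a$-step of $W$ starting in $Y$ stays in $Y$.

If the letters of $y, y' \in Y$ have the same $P$-values, then
$\sigma(y) = \sigma(y')$, whence $r(y) = r(y')$. This proves (2).

For (1), let $z \sim_a z'$ and take any $y \in Y$. In one cell of the first
bank, exchange an occurrence of $z$ with an occurrence of $z'$. If $a \geq c$
the result is in $Y$. Otherwise bring it into $Y$ by resetting a cell $A$ of
the second bank whose pair $m$ is an $a$-step.

\emph{$Y$ is an $L$-space.} We must join any $y \sim_{a \wedge b} y'$ in $Y$ by
$a$-steps and $b$-steps within $Y$; the other conditions are inherited from
$W$. If $a, b \geq c$, any such path in $W$ lies in $Y$. So assume
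$b \not\geq c$, and choose a $b$-step $m' \in \cM$. Choose $m \in \cM$ to be an
$a$-step if $a \not\geq c$, and arbitrarily otherwise.

Form $y''$ from the first and third banks of $y$ and the second bank of $y'$,
and bring it into $Y$ by resetting the cell $B$ of $(m,m')$ in the third bank.
Then $y''$ is $\sim_{a \wedge b}$-related to both $y$ and $y'$, and shares a
bank with each. We may therefore assume that $y$ and $y'$ agree in one bank.
Let $A, A', B, B'$ be the quadruple of $(m,m')$ in that bank, and let
$\alpha, \alpha', \beta, \beta'$ denote the current values of $s$ in these
cells.

Take a path of $a$-steps and $b$-steps from $y$ to $y'$ in $W$ that is constant
in this bank. To remain in $Y$, accompany each $b$-step with a reset of $B$
and, if $a \not\geq c$, each $a$-step with a reset of $A$. We arrive at a word
of $Y$ that differs from $y'$ only by these resets. If $a \geq c$, one more
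$b$-step reaches $y'$.

If $a \not\geq c$, we have only the correct value of $\alpha + \beta$. For
$\lambda \in \F$, perform the following resets in turn:
\begin{center}
\begin{tabular}{lll}
an $a$-step: & add $1$ to $\alpha'$, & add $-\beta'_0$ to $\alpha$; \\
a $b$-step: & add $\lambda$ to $\beta'$, & add $-(\alpha'_0+1)\lambda$ to $\beta$; \\
an $a$-step: & add $-1$ to $\alpha'$, & add $\beta'_0 + \lambda$ to $\alpha$; \\
a $b$-step: & add $-\lambda$ to $\beta'$, & add $\alpha'_0 \lambda$ to $\beta$.
\end{tabular}
\end{center}
Here $\alpha'_0$ and $\beta'_0$ are the initial values of $\alpha'$ and
$\beta'$. Each step preserves $\alpha + \beta + \alpha'\beta'$, and so stays in
$Y$. The net effect is to add $\lambda$ to $\alpha$ and $-\lambda$ to $\beta$.
For a suitable $\lambda$, all four values now agree with those of $y'$.
Restoring the cells $A, A'$ of $y'$ is then an $a$-step in $Y$, and restoring
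$B, B'$ is a $b$-step that reaches $y'$.
\end{proof}

\section{A Galois correspondence for groups of exponent $60$}

Let $L$ be an algebraic lattice with countably many compact elements. We first
represent $L$ by invariant Boolean subalgebras.

\begin{prop}
\label{prop-boole}
There are a countable Boolean algebra $\cB$, an action on $\cB$ of a countable
elementary abelian $2$-group $H$, and an invariant subalgebra $\cB_0$, such
that the invariant subalgebras containing $\cB_0$ form a lattice isomorphic to
$L$.
\end{prop}
\begin{proof}
We build $L$-spaces $X_j$, with finite elementary abelian $2$-groups
$H_0 \leq H_1 \leq \cdots$ such that $H_j$ acts on $X_j$ by morphisms. We also
build $H_j$-equivariant morphisms $q_j : X_{j+1} \to X_j$ under which every
$a$-step of $X_j$ is the image of an $a$-step. Taking preimages then embeds the
power set of $X_j$ in that of $X_{j+1}$ and preserves values. Let $\cB$ be the
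union of these power sets and let $H = \bigcup H_j$. Then $H$ acts on $\cB$,
and
$$ \cB_a = \{ f \in \cB : v(f) \leq a \} $$
is an invariant subalgebra for each $a \in L$. We start with a point and the
trivial group, and use two kinds of extension.

(I) Let $s$ be compact. Make $\{0,1\}$ an $L$-space in which $\sim_a$ is
equality if $s \leq a$, and is the full relation otherwise. Put
$X_{j+1} = X_j \times \{0,1\}$ and $H_{j+1} = H_j$, acting on the first factor,
and let $q_j$ be the projection. The subset $X_j \times \{1\}$ has value $s$.

(II) Let $f_1, \ldots, f_r \subseteq X_j$, with
$c = v(f_1) \vee \cdots \vee v(f_r) \neq 0$. The tuple $P$ of their
characteristic functions has value $c$. Take $Y$ from Lemma~\ref{lemma-code}.
Allowing repetitions, index its morphisms $\pi_\epsilon$ by the elements
$\epsilon$ of a finite elementary abelian $2$-group $E$. Put
$$
H_{j+1} = H_j \times E, \qquad X_{j+1} = H_{j+1} \times Y, \qquad
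q_j(\eta, \epsilon, y) = \eta \cdot \pi_\epsilon(y).
$$
On the factor $H_{j+1}$ every $\sim_a$ is equality, and the group acts on this
factor by translation. The map $q_j$ is an $H_j$-equivariant morphism, and it
is onto on $a$-steps by Lemma~\ref{lemma-code}(1).

Let $\cA$ be the algebra of subsets of $X_{j+1}$ generated by the sets of value
$0$ and the translates of $f_1, \ldots, f_r$. We claim that $\cA$ contains
every $g \subseteq X_j$ with $v(g) \leq c$. Two points not separated by $\cA$
have the form $(\gamma, y)$ and $(\gamma, y')$. Translating $\gamma$ to
$(1, \epsilon)$, we see that $P(\pi_\epsilon y) = P(\pi_\epsilon y')$ for all
$\epsilon$. By Lemma~\ref{lemma-code}(2), the images of the two points under
$q_j$ are $\sim_c$-related. So $g$ does not separate them, which proves the
claim.

There are only countably many tasks. We can therefore arrange that (I) is
applied to every compact element, and that (II) is applied at arbitrarily late
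stages to every finite family in $\cB$ not contained in $\cB_0$.

By (I), the map $a \mapsto \cB_a$ is an order embedding. Let
$\cA \supseteq \cB_0$ be an invariant subalgebra, and put
$a = \bigvee_{f \in \cA} v(f)$, so that $\cA \subseteq \cB_a$. If
$g \in \cB_a \setminus \cB_0$, compactness gives
$v(g) \leq v(f_1) \vee \cdots \vee v(f_r)$ for some $f_i \in \cA$. By (II) we
have $g \in \cA$. Thus $\cA = \cB_a$.
\end{proof}

Let $\Gamma = A_5$, and let $\Gamma[\cB]$ be the union of the groups
$\Gamma^{X_j}$, embedded in one another by composition with the $q_j$. For a
subalgebra $\cA \subseteq \cB$, let $\Gamma[\cA]$ be the subgroup of functions
whose fibres lie in $\cA$. The next lemma is the familiar fact behind
Kurzweil's construction \cite{Ku}; we include the proof.

\begin{lemma}
\label{lemma-diag}
The map $\cA \mapsto \Gamma[\cA]$ is an order isomorphism from the subalgebras
of $\cB$ onto the subgroups of $\Gamma[\cB]$ containing the constant functions.
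\end{lemma}
\begin{proof}
It is clearly an order embedding. For surjectivity it suffices to treat a
subgroup $M \leq \Gamma^X$ containing the constants, with $X$ finite. Call two
points equivalent if every member of $M$ takes the same value at both. Fix
$x \in X$. For a set $Z$ of points inequivalent to $x$, let $\Gamma_Z$ be the
group of values at $x$ of the members of $M$ that are trivial on $Z$.
Conjugating by constants shows that $\Gamma_Z$ is normal in $\Gamma$.

If $Z$ is a single point, multiplying by a constant shows that
$\Gamma_Z \neq 1$, so $\Gamma_Z = \Gamma$. Since
$\Gamma_{Z \cup Z'} \supseteq [\Gamma_Z, \Gamma_{Z'}]$, the same is true for
every $Z$. Hence $M$ contains all functions that are constant on the class of
$x$ and trivial elsewhere. It follows that $M$ consists of all functions
constant on classes.
\end{proof}

\begin{theorem}
\label{th-group}
Every algebraic lattice $L$ with countably many compact elements is isomorphic
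to the lattice of subgroups between $G_0$ and $G$, for some countable locally
finite group $G$ of exponent dividing $60$ and some subgroup $G_0$. Moreover,
there is a function $b$, independent of $L$, such that every $n$-generated
subgroup of $G$ has order at most $b(n)$.
\end{theorem}
\begin{proof}
Put $G = \Gamma[\cB] \rtimes H$ and $G_0 = \Gamma[\cB_0] \rtimes H$. The
intermediate subgroups are the groups $M \rtimes H$, where $M$ is $H$-invariant
and lies between $\Gamma[\cB_0]$ and $\Gamma[\cB]$. By Lemma~\ref{lemma-diag}
and Proposition~\ref{prop-boole}, they form a lattice isomorphic to $L$.

The exponent of $\Gamma[\cB]$ is $30$, and that of $H$ divides $2$. An
$n$-generated subgroup of $G$ meets $\Gamma[\cB]$ in a subgroup of index at
most $2^n$, which is generated by $d = n2^n$ elements. A $d$-generated subgroup
of a power of $\Gamma$ embeds in $\Gamma^{60^d}$. So we may take
$b(n) = 2^n \cdot 60^{60^d}$.
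\end{proof}

\section{Application to locally finite varieties}

For a lattice $K$, let $K^+$ denote $K$ with a new greatest element adjoined.

\begin{theorem}
\label{th-variety}
There is a locally finite variety of finite signature that contains, for every
algebraic lattice $K$ with countably many compact elements, an algebra with
congruence lattice $K^+$.
\end{theorem}
\begin{proof}
Take $G_0 \leq G$ for $K$ from Theorem~\ref{th-group}. The $G$-invariant
equivalence relations on $X = G/G_0$ form a lattice isomorphic to $K$. Let $A$
be the disjoint union of $X$ and $G$. Let $\lambda$ be the equivalence relation
on $A$ whose classes are $X$ and the singletons of $G$. We give $A$ a constant
$o \in X$ and two operations:
$$
p \cdot x = \begin{cases} px & \text{if } p \in G,\ x \in X, \\
o & \text{otherwise,} \end{cases}
\qquad
d(u,u',y,z) = \begin{cases} y & \text{if } u \mathrel{\lambda} u', \\
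z & \text{otherwise.} \end{cases}
$$
Every equivalence relation below $\lambda$ is compatible with $d$. It is
compatible with the product exactly when its restriction to $X$ is
$G$-invariant. A congruence containing a pair $(u,u') \notin \lambda$ relates
$d(u,u,y,z) = y$ to $d(u,u',y,z) = z$ for all $y$ and $z$. Hence
$\Con A \cong K^+$.

Let $Z \subseteq A$ have $n$ elements, and let $F$ be the subgroup generated by
$Z \cap G$. The union of $F$ with the $F$-orbits of $o$ and of the points of
$Z \cap X$ is a subalgebra containing $Z$. It has at most $(n+2)b(n)$ elements,
whatever $K$ is. As the signature is finite, the $n$-generated subalgebras of
all our algebras fall into finitely many isomorphism types. The free algebra on
$n$ generators in the variety that they generate therefore embeds in a finite
product of finite algebras.
\end{proof}

We can now answer the second question.

\begin{cor}
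\label{cor-yes}
There is a finite lattice that is the congruence lattice of an algebra in a
locally finite variety, but not of any finite algebra.
\end{cor}
\begin{proof}
Let $K$ be as in (\ref{eq: flrp}). By Theorem~\ref{th-variety} it suffices to
show that $K^+$ is not the congruence lattice of a finite algebra $A$. This is
the well-known closure under ideals, which we recall. Suppose that
$\Con A \cong K^+$, and let $X_1, \ldots, X_r$ be the classes of the coatom
$\beta$.

Equip $X_1 \times \cdots \times X_r$ with two kinds of operations. The binary
ones replace one coordinate of the first argument by the same coordinate of the
second. The unary ones replace the coordinate $x_j$ by $p(x_i)$, where $p$ is a
polynomial of $A$ mapping $X_i$ into $X_j$. The congruences of this finite
algebra are the products of equivalence relations on the $X_i$ whose union is
preserved by all polynomials of $A$. They correspond to the congruences of $A$
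below $\beta$, and so form a lattice isomorphic to $K$. This is a
contradiction.
\end{proof}

The finite lattices represented by finite algebras are closed under passing to
intervals. Local finiteness behaves differently.

\begin{cor}
\label{cor-closure}
The class of finite lattices that are congruence lattices of locally finite
algebras is closed under none of the following: intervals, homomorphic images,
duals.
\end{cor}
\begin{proof}
Let $K$ be as in Corollary~\ref{cor-no}. It is both an interval and a
homomorphic image of $K^+$, which belongs to the class. The lattice
$(K^{\rm op})^+$ also belongs to the class. Its dual has $K$ as a principal
filter, so does not belong, because quotients of locally finite algebras are
locally finite.
\end{proof}

Countability was used in section~5 to keep each group $H_j$ finite. We have not
been able to remove it, and we close with the following.

Question: is every algebraic lattice, of whatever cardinality, an interval in
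the subgroup lattice of a locally finite group?

\end{document}
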